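\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\cO{\mathcal O}\def\cM{\mathcal M}\def\cP{\mathcal P}
\def\cZ{\mathcal Z}\def\cG{\mathcal G}\def\cI{\mathcal I}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cone}{cone}

\title[Coisotropic subvarieties on locally complete families]{Coisotropic subvarieties on locally complete families of hyperk\"ahler manifolds}
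\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Voisin conjectured that, on a projective hyperk\"ahler manifold of dimension $2r$, the points whose rational equivalence orbit has dimension at least $i$ form a locus of dimension $2r-i$. We prove this for all $i\neq r-1$ on manifolds of $K3^{[r]}$-type with a polarization of square $2$, and for all $i\neq r$ on a second locally complete family in each dimension $2r\geq 6$. In both cases we reduce the missing value of $i$ to the existence of one constant cycle surface on a fourfold. As an application, the full conjecture holds for EPW cubes.
\end{abstract}

\maketitle

\section{Introduction}

A projective $K3$ surface contains curves all of whose points are rationally equivalent, and these curves define its canonical zero-cycle. Voisin \cite{Vo16} proposed a counterpart for a complex projective hyperk\"ahler manifold $M$ of dimension $2r$. The \emph{orbit} of $x\in M$ is the set of points rationally equivalent to $x$. It is a countable union of closed subvarieties, and so is
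\[
S_iM:=\{x\in M\mid \text{the orbit of $x$ has dimension}\geq i\}.
\]
Voisin showed that $\dim S_iM\leq 2r-i$. She also showed that a component of dimension $2r-i$ is algebraically coisotropic, and that its leaves are \emph{constant cycle subvarieties}, that is, each lies in one orbit.

\begin{conj}[\cite{Vo16}]\label{conj}
One has $\dim S_iM=2r-i$ for $0\leq i\leq r$.
\end{conj}

The conjecture is known for moduli spaces of stable objects on $K3$ surfaces \cite{SYZ20}, also in the twisted case \cite{CLZZ}, and its case $i=r$ is known for Lagrangian fibrations \cite{Lin20}. For $r\geq2$ these manifolds have Picard number at least two, so they are special among polarized ones.

Much less is known for locally complete families. Fano varieties of lines and Lehn--Lehn--Sorger--van Straten eightfolds are treated in \cite{Vo16}. For the other moduli spaces attached to cubic fourfolds, Shen and Yin \cite{SY20} deduce Conjecture~\ref{conj} from a conjecture on the Kuznetsov component. In $K3^{[r]}$-type the case $i=1$ comes from uniruled divisors \cite{CMP19,BMP25}. For $i=r$, fixed loci of antisymplectic involutions give constant cycle subvarieties on double EPW sextics \cite{Zh,LYZ}, and for polarizations of square $2$ and divisibility $2$, where one fixed component is a Fano manifold \cite{FMOS}. We know of no earlier unconditional result for $1<i<r$ on a locally complete family with $r>4$.

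Our first result concerns polarizations of square $2$ for the Beauville--Bogomolov--Fujiki form $q$. In dimension $2n$ there is one irreducible moduli space $\mathfrak A_n^\gamma$ for each divisibility $\gamma\in\{1,2\}$, and $\gamma=2$ occurs exactly when $4\mid n$; see \cite{Ap14,FMOS}.

\begin{thm}\label{thm:A}
Let $n\geq 3$ and let $X$ be a manifold of $K3^{[n]}$-type with an ample class of square $2$. Then $\dim S_iX=2n-i$ for all $0\leq i\leq n$ with $i\neq n-1$.
\end{thm}

The second family $\mathfrak B_{n+1}$ is a connected component of the moduli space of polarized manifolds of $K3^{[n+1]}$-type of square $2n(n-1)$ and divisibility $n$. We specify it in Section~\ref{ss:objects}.

\begin{thm}\label{thm:B}
Let $n\geq2$ and let $Y$ belong to $\mathfrak B_{n+1}$. Then $\dim S_iY=2(n+1)-i$ for all $0\leq i\leq n$.
\end{thm}

Thus every case $(r,i)$ of Conjecture~\ref{conj} with $r\geq3$ holds on some locally complete family. Each theorem falls short of the full conjecture by one value of $i$. We do not settle that value in general, but we reduce it to dimension four.

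\begin{thm}\label{thm:C}
Suppose that the very general polarized fourfold of $K3^{[2]}$-type of square $2n-2$ and divisibility $\gamma$ contains a constant cycle surface. If $n\geq 3$, then Conjecture~\ref{conj} holds for all members of $\mathfrak A_n^\gamma$. If $\gamma=1$ and $n\geq2$, then it holds for all members of $\mathfrak B_{n+1}$.
\end{thm}

For $n=2$ the fourfold is a double EPW sextic, and the fixed surface of its involution is a constant cycle surface \cite{Zh,LYZ}. The moduli space of sixfolds of square $4$ and divisibility $2$ is irreducible \cite{Ap14}, and its general member is an EPW cube \cite{IKKR}. We obtain the following.

\begin{cor}
Conjecture~\ref{conj} holds for every manifold of $K3^{[3]}$-type with a polarization of square $4$ and divisibility $2$, in particular for EPW cubes.
\end{cor}

The proofs start from a $K3$ surface $S$, where linear equivalence on hyperplane sections gives Lagrangian correspondences between three moduli spaces. The surface does not follow a general deformation of these spaces. We therefore realize them as moduli spaces of twisted complexes on $S^{[2]}$ and deform them, together with the correspondences, along a Hodge locus of $S^{[2]}$. We then cut the correspondences by uniruled divisors, lowering the dimension of their images by at most one at a time.

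The idea of deforming objects of $D^b(S)$ through their transforms on a hyperk\"ahler manifold is due to Markman and Mehrotra \cite{MM}; see also \cite{OG26} for hyperk\"ahler moduli spaces of bundles on fourfolds. Our control of rational equivalence adapts the argument of Marian and Zhao \cite{MZ20}. Incidence correspondences were used to produce coisotropic subvarieties in \cite{SYZ20,SY20}.

\section{Preliminaries}

We collect facts on zero-cycles in \ref{ss:cycles} and introduce the three moduli spaces in \ref{ss:objects}. We transfer their objects to the Hilbert square in \ref{ss:transform} and describe the correspondences in \ref{ss:moves}.

\subsection{Orbits and uniruled divisors}\label{ss:cycles}

\begin{lem}\label{lem:spec}
Let $\mathfrak M$ be a connected component of a moduli space of polarized hyperk\"ahler manifolds of dimension $2r$. If $\dim S_iM\geq 2r-i$ on a non-meagre subset of $\mathfrak M$, then $\dim S_iM=2r-i$ on all of $\mathfrak M$.
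\end{lem}

\begin{proof}
Take a smooth projective family $\mathcal X\to B$, with $B$ an irreducible smooth atlas of the moduli stack. The pairs of rationally equivalent points form a countable union of closed subsets $R_\alpha\subset\mathcal X\times_B\mathcal X$. The locus $S_\alpha\subset\mathcal X$ over which $R_\alpha$ has fibres of dimension $\geq i$ is closed. So is the locus $B_\alpha\subset B$ over which $S_\alpha$ has fibres of dimension $\geq 2r-i$. By assumption some $B_\alpha$ equals $B$. Voisin's upper bound gives equality.
\end{proof}

We use Mumford's theorem in the following form \cite[Chapter 10]{Vo03}. Let $I$ and $P$ be smooth projective varieties with $\dim P=4$, and let $\Gamma\in\CH^2(I\times P)_\Q$. If $\Gamma_z\in\CH^2(P)_\Q$ does not depend on $z\in I$, then $\Gamma$ induces the zero map $H^{4,2}(P)\to H^{2,0}(I)$.

We also need a special case of the main result of Beri, Mongardi and Pacienza.

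\begin{thm}[\cite{BMP25}]\label{thm:BMP}
A very general polarized fourfold of $K3^{[2]}$-type, of any square and divisibility, contains infinitely many uniruled prime divisors.
\end{thm}

\subsection{Three moduli spaces}\label{ss:objects}

Fix $n\geq2$ and $\gamma\in\{1,2\}$, with $4\mid n$ if $\gamma=2$. Let $S$ be a $K3$ surface with an ample class $H$ such that $H^2=2n$ and $\Pic S=\Z\cdot H/\gamma$. The general curve in $|H|$ is smooth of genus $n+1$. Write $E^\vee$ for the derived dual, and consider the following families of objects.
\begin{itemize}
\item $F_0=S^{[2]}$ parametrizes the objects $E_y=I_y^\vee$, of Mukai vector $v=(1,0,-1)$.
\item $X_0=S^{[n]}$ parametrizes the sheaves $E_Z=I_Z(H)$, of Mukai vector $w=(1,H,1)$.
\item If $\gamma=1$, then $Y_0$ is the moduli space of stable sheaves of Mukai vector $w-v=(0,H,2)$. It is projective of $K3^{[n+1]}$-type.
\end{itemize}
We let $M_0$ stand for any of these and write $\dim M_0=2r$.

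We have $v^2=2$, $w^2=2n-2$ and $(v,w)=0$. In $\Z v\oplus\Z w$, the orthogonal complements of the three Mukai vectors are generated by $w$, $v$ and $w+(n-1)v$ respectively. Under Mukai's isomorphism these generators define, up to sign, determinant classes $h_M\in\Pic M_0$. Their invariants are as follows.
\begin{itemize}
\item $h_F=H-\delta$, where $2\delta$ is the exceptional divisor, has square $2n-2$ and divisibility $\gamma$.
\item $h_X$ has square $2$ and divisibility $\gamma$.
\item $h_Y$ has square $2n(n-1)$ and divisibility $n$.
\end{itemize}
On a very general deformation of $(M_0,h_M)$, one of $\pm h_M$ is ample. We define $\mathfrak B_{n+1}$ to be the component obtained in this way from $(Y_0,h_Y)$.

The class $H-\delta$ is already ample on $S^{[2]}$. Indeed, if $(n,\gamma)\neq(4,2)$, then $H$ is very ample and $S$ contains no line, so $H-\delta$ defines a finite map to a Grassmannian. In the remaining case $H=2c$, and the nef cone is spanned by $c$ and $3c-2\delta$ \cite[Section 13]{BM14}.

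\subsection{Passing to the Hilbert square}\label{ss:transform}

Let $P_0$ be another copy of $S^{[2]}$ and let $\cI$ be the universal ideal sheaf on $S\times P_0$. Let $\Phi\colon D^b(S)\to D^b(P_0)$ be the functor with kernel $\cI$, so that the derived fibre of $\Phi(E)$ at $y$ is $\RHom(E_y,E)$. Addington \cite{Ad16} proved that the composition of $\Phi$ with its right adjoint has kernel
\begin{equation}\label{eq:add}
\mathcal R\cong\cO_\Delta\oplus\cO_\Delta[-2].
\end{equation}
Fix a generator $\bar\sigma$ of $H^2(P_0,\cO)$. We need the following form of \eqref{eq:add}; compare \cite{MM}.

\begin{lem}\label{lem:ext}
The map $(a,b)\mapsto\Phi(a)+\bar\sigma\,\Phi(b)$ is an isomorphism
\[
\Ext^j(E,E')\oplus\Ext^{j-2}(E,E')\longrightarrow\Ext^j(\Phi E,\Phi E').
\]
\end{lem}

\begin{proof}
The unit $\cO_\Delta\to\mathcal R$ is nonzero, so its cone is $\cO_\Delta[-2]$. Multiplication by $\bar\sigma$ gives a map $\cO_\Delta[-2]\to\mathcal R$, and it suffices to show that this map does not factor through the unit. If it did, then $\bar\sigma\cdot\mathrm{id}_{\Phi E}=\Phi(a)$ for some $a\in\Ext^2(E,E)$. For a sheaf $E$ this gives $\bar\sigma^2\cdot\mathrm{id}_{\Phi E}=0$. But the transform of a point has rank one, so the trace of this class is $\bar\sigma^2\neq0$.
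\end{proof}

Let $\mathsf T(E)=\cone(R\Gamma(E)\otimes\cO_S\to E)$ be the spherical twist along $\cO_S$, and put $\mathsf D(E)=\mathsf T^{-1}(E^\vee)$. On the $\mu_2$-gerbe of square roots of $\cO(\delta)$, define
\[
\Psi(E)=\Phi(E)\otimes\cO(\delta/2).
\]
Lemma~\ref{lem:ext} holds for $\Psi$ as well. From $[\Phi(E)]=\chi(E)[\cO]-[E^{[2]}]$ we get
\begin{equation}\label{eq:c1}
\rk\Psi(E)=\chi(E)-2\rk E,\qquad c_1\Psi(E)=-c_1(E)+\tfrac12\chi(E)\delta .
\end{equation}
Hence the transforms of all objects in our three families have even rank, and their determinants are trivial or $\cO(\delta-H)$.

\begin{lem}\label{lem:dual}
We have $\mathsf D(E_y)\cong E_y$ for all $y$, and $\Psi(E)^\vee\cong\Psi(\mathsf DE)[2]$ for all $E$.
\end{lem}

\begin{proof}
There is a triangle $\cO_S\to E_y\to\omega_y[-1]$, and $R\Gamma(E_y)=\C\oplus\C[-1]$. The second summand is spanned by the functional in $H^0(\omega_y)=H^0(\cO_y)^*$ which vanishes on $1$. Its kernel contains no nonzero ideal, so it generates $\omega_y$. Therefore $\mathsf T(E_y)=\ker(\cO_S\to\omega_y)=I_y=E_y^\vee$.

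In families, the twist of $\cI^\vee$ is thus $\cI$ tensored with a line bundle from $P_0$. By Serre duality,
\[
\RHom(E_y,E)^\vee=\RHom(E_y^\vee,E^\vee)[2]=\RHom(E_y,\mathsf DE)[2],
\]
and in families $\Phi(E)^\vee\cong\Phi(\mathsf DE)\otimes\lambda[2]$ for a fixed line bundle $\lambda$. Since $\Phi(E_y)$ has rank $-2$ and first Chern class $\delta$, we find $\lambda=\cO(\delta)$.
\end{proof}

\subsection{Moves on hyperplane sections}\label{ss:moves}

\begin{definition}
A \emph{good pair} $(Z,C)$ consists of a smooth curve $C\in|H|$ and an effective divisor $Z\subset C$ of degree $n$ with $h^0(\cO_C(Z))=1$. We write $Z^*$ for the unique member of $|K_C-Z|$. A triple $(Z,C,y)$ is \emph{admissible} if, in addition, $y$ consists of two distinct points of $C$ outside $Z+Z^*$. A \emph{move} from $Z$ to $Z'$ is a pair of admissible triples $(Z,C,y)$ and $(Z',C,y')$ with $Z-y\sim Z'-y'$ on $C$.
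\end{definition}

For a smooth curve $C\in|H|$ through $Z$, goodness means $h^0(I_Z(H))=2$. So it does not depend on the choice of $C$ in this pencil. For fixed $C$, the good divisors form the smooth locus $\Theta^\circ$ of the theta divisor in $\Pic^n(C)$. The tangent hyperplane at $Z$ is cut out by the $1$-form with divisor $Z+Z^*$. The map $Z\mapsto Z^*$ is Beauville's involution \cite{Be83}.

\begin{lem}\label{lem:cone}
\begin{enumerate}
\item If $(Z,C)$ is good, then $\mathsf D(E_Z)\cong E_{Z^*}[-1]$.
\item If $(Z,C,y)$ is admissible, then $\RHom(E_y,E_Z)=\C\oplus\C[-1]$. The cone of a nonzero map $E_y\to E_Z$ is the line bundle $K_C(y-Z)$ on $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The equation $s$ of $C$ gives a non-split sequence
\[
0\to\cO_S\to E_Z\to K_C(-Z)\to0 .
\]
Hence $\mathsf T(E_{Z^*})$ is the cone of the nonzero map $\cO_S\to\cO_C(Z)$, and $\mathsf T(E_{Z^*})^\vee[1]$ is a non-split extension of $K_C(-Z)$ by $\cO_S$. The space of such extensions is $H^0(\cO_C(Z))=\C$, so this object is $E_Z$.

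(2) The complex is $R\Gamma(I_{y\cup Z}(H))$. It has Euler characteristic $0$ and no $H^2$, and its sections are the multiples of $s$. Let $A$ be the cone. Applying the octahedral axiom to $\cO_S\to E_y\to E_Z$ gives an exact sequence $0\to K_C(-Z)\to A\to\omega_y\to0$. In coordinates $a,b$ centred at a point of $y$, write $s=s_1a+s_2b$. Then $A$ is locally the cokernel of the matrix with rows $(-b,a)$ and $(s_1,s_2)$. As $C$ is smooth, $s_1$ or $s_2$ is a unit, so this cokernel is $\cO/(s)$.
\end{proof}

\begin{lem}\label{lem:growth}
Fix $C$ and let $V\subset\Theta^\circ$ be locally closed of dimension $k$. The divisors reached from $V$ by one move on $C$ form a constructible set of dimension at least $\min(k+3,n)$.
\end{lem}

\begin{proof}
We may assume that $V$ is smooth and irreducible. Take $Z\in V$ and a general $y$, and put $A=K_C(y-Z)$. Then $h^1(A)=h^0(Z-y)=0$, so $|A|$ is a pencil.

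A point $e$ is a base point of $|A|$ if and only if $h^0(Z+e-y)>0$. For $e\notin Z^*$ this is impossible, since $h^0(Z+e)=1$ and $y\cap Z=\emptyset$. For $e\in Z^*$ it would put $y$ in a member of the pencil $|Z+e|$, which fails for general $y$. So $|A|$ has no base points, and a general $D\in|A|$ is reduced.

For any two points $y'\subset D$ we have $h^0(D-y')=1$. Let $Z'=(D-y')^*$. If a point of $y'$ lay in $Z'$, the other one would be a base point of $|A|$. Hence $(Z',C,y')$ is admissible and gives a move from $Z$.

Let $U$ be the space of $1$-forms that annihilate $T_ZV$ and vanish on $y$. It has dimension $\max(n-k-1,0)$. We choose $y'=e_1+e_2$ so that it imposes $\min(2,\dim U)$ conditions on $U$. If $U\neq0$, any $e_1\in D$ imposes one condition, because $D$ is general. A nonzero form in $U$ vanishing at $e_1$ cannot vanish on all of $D$, because $h^1(A)=0$. If there is such a form, it determines a suitable $e_2$.

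At the resulting point, the map
\[
V\times C^{(2)}\times C^{(2)}\to\Pic^n(C),\qquad (Z,y,y')\mapsto Z-y+y',
\]
has rank $\min(k+4,n+1)$. It is transverse to $\Theta^\circ$, since $y'$ is disjoint from $Z'+Z'^*$. Near this point the preimage of $\Theta^\circ$ consists of moves, and the lemma follows.
\end{proof}

In a \emph{chain} of moves, the curve may change from one move to the next.

\begin{cor}\label{cor:chains}
\begin{enumerate}
\item Let $(Z_0,C_0)$ be good. For some $m$, the chains of $m$ moves starting at $Z_0$ reach a dense subset of $X_0$.
\item The good divisors with $Z=Z^*$ form a nonempty locus of pure dimension $n$. The endpoints $Z_m$ of chains of $m$ moves starting in this locus form a set of dimension at least $n+\min(3m,n)$.
\item For these endpoints and admissible triples $(Z_m,C,y)$, the sheaves $K_C(y-Z_m)$ form a set of dimension at least $n+1+\min(3m+2,n+1)$.
\end{enumerate}
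\end{cor}

\begin{proof}
(1) By Lemma~\ref{lem:growth} we reach a general $Z\in C_0^{(n)}$. A curve $C\neq C_0$ contains only finitely many such $Z$, so the pencils through them fill a dense subset of $|H|=\mathbb P^{n+1}$. Applying the lemma again, we reach a general divisor on a general curve.

(2), (3) The equality $Z=Z^*$ says that $\cO_C(Z)$ is a theta characteristic with $h^0=1$. Every smooth curve of positive genus has one \cite[Chapter IIIb]{Mu84}, and the corresponding pairs $(Z,C)$ are \'etale over $|H|$. By Lemma~\ref{lem:cone}(1), the subscheme $Z^*$ does not depend on the choice of $C$ in the pencil through $Z$. So the locus has dimension $n$.

Now use only chains that stay on one curve. On each smooth $C$, their endpoints form a set of dimension at least $\min(3m,n)$. Letting $C$ vary adds $n+1$ to this dimension, and forgetting $C$ subtracts at most one. This proves (2). Since $C$ generates its Jacobian, adding a variable point to a proper subvariety of the Jacobian raises its dimension by one. This proves (3).
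\end{proof}

\section{Deforming moduli spaces of complexes on a fourfold}

The aim of this section is to deform the three moduli spaces and the moves, and to retain control of rational equivalence.

Let $\cP\to T$ be a smooth projective family over a smooth $20$-dimensional variety which, at $0\in T$, is a universal deformation of $(P_0,H-\delta)$. After an \'etale base change, the class of $\delta$ in $H^2(P_0,\mu_2)$ extends to $\cP$. A \emph{twisted complex} is a perfect complex of weight one on the corresponding gerbe. The dual of a twisted complex is again a twisted complex.

Let $\cM\to T$ be the algebraic space of simple twisted complexes without negative self-extensions on the fibres $P_t$. It is locally of finite type and has universal complexes \'etale locally \cite{Li06}. (The twisted case reduces to the untwisted one on a Brauer--Severi scheme.) We write $G_z$ for the complex at $z\in\cM$. The space $\cM$ need not be separated, but its diagonal is an immersion: near the diagonal, $\RHom(G_z,G_{z'})$ is represented by a complex that starts with a line bundle in degree $0$, and the diagonal is the zero scheme of the first differential.

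Let $z\in M_0$ correspond to $E$, and let $G=\Psi(E)$. By Lemma~\ref{lem:ext}, the spaces $\Ext^j(G,G)$ for $j=0,\dots,4$ have dimensions $1,2r,2,2r,1$, and
\begin{equation}\label{eq:ext2}
\Ext^2(G,G)=\C\epsilon\oplus\C\bar\sigma,\qquad \C\epsilon=\Ext^1(G,G)\cdot\Ext^1(G,G).
\end{equation}
Moreover $\bar\sigma\epsilon\neq0$. The trace is injective on $\Ext^4(G,G)$ by Serre duality, so $\tr\epsilon\neq0$.

Distinct points of $M_0$ have no morphisms between their complexes. The map $M_0\to\cM_0$ is therefore injective. It is also bijective on tangent spaces, so it is an open immersion. Lemmas~\ref{lem:dual} and \ref{lem:cone} give
\begin{equation}\label{eq:selfdual}
G_y^\vee\cong G_y[2]\quad(y\in F_0),\qquad G_Z^\vee\cong G_{Z^*}[1]\quad(Z\text{ good}).
\end{equation}

\begin{prop}\label{prop:smooth}
The map $\cM\to T$ is smooth along $F_0$ and $X_0$. It is smooth along $Y_0$ if it is smooth at one point of $Y_0$.
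\end{prop}

\begin{proof}
We use two standard properties of the obstruction class of a perfect complex. Its trace is the obstruction class of the determinant, and the obstruction class of the dual is minus its transpose. Both follow from the description by the Atiyah class \cite{HT10}, which applies equally on the gerbe.

Let $T_k$ be the $k$-th infinitesimal neighbourhood of $0$, and let $J$ be the ideal of $T_k$ in $T_{k+1}$. Assume by induction that $\cM\times_TT_k$ is smooth over $T_k$ along $M_0$. Take an affine \'etale chart $U_k$ with a universal complex, and lift it to a smooth $T_{k+1}$-scheme $U_{k+1}$. The obstruction to extending the universal complex is a section $o$ of the vector bundle on $U_0$ with fibres $\Ext^2(G_z,G_z)\otimes J$.

Every deformation of $G_z$ over $T_k$ comes from a section of $U_k$, and this section extends to $U_{k+1}$. So the obstruction class of \emph{every} such deformation is $o(z)$. In particular, the coefficient $\beta(z)\in J$ of $\bar\sigma$ in $o(z)$, taken with respect to \eqref{eq:ext2}, is a well-defined regular function on $M_0$. Since $M_0$ is projective and connected, $\beta$ is constant.

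Transposition fixes $\bar\sigma$ and preserves the line $\C\epsilon$. For $F_0$ and $X_0$, the isomorphisms \eqref{eq:selfdual} therefore give $\beta=-\beta$. For $Y_0$, the function $\beta$ vanishes at the given smooth point. In all cases $\beta=0$.

By \eqref{eq:c1} and $H^1(P_0,\cO)=0$, the determinant of any deformation of $G_z$ extends, so $\tr o(z)=0$. Since $\tr\epsilon\neq0$, we get $o=0$. The extended complex defines a map $U_{k+1}\to\cM\times_TT_{k+1}$, which is \'etale by the fibrewise flatness criterion. This completes the induction.
\end{proof}

Let $(Z,C,y)$ be admissible. Near $(y,Z)\in\cM\times_T\cM$, the complex $\RHom(G_y,G_x)$ is represented by line bundles in degrees $0,\dots,3$. Let $\cZ$ be the zero scheme of its first differential, defined in a neighbourhood of all admissible triples. On $\cZ$ there is a nonzero map $G_y\to G_x$, unique up to a scalar. After shrinking $\cZ$, its cone defines a morphism $\kappa\colon\cZ\to\cM$.

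\begin{lem}\label{lem:hecke}
At admissible triples, the map $\cZ\to\cM$, $(y,x)\mapsto x$, is smooth of relative dimension $3$, and $\kappa$ is smooth of relative dimension $1$. If $\gamma=1$, then $\cM\to T$ is smooth along $Y_0$.
\end{lem}

\begin{proof}
Let $s,s'$ be a basis of $H^0(I_Z(H))$, with $s$ defining $C$, and write $y=e_1+e_2$. By \eqref{eq:add}, for fixed $Z$ the equation of $\cZ$ is $s(e_1)s'(e_2)-s'(e_1)s(e_2)$. We have $s'(e_2)\neq0$, so the derivative is nonzero when $e_1$ moves off $C$. This proves the first claim. In particular $\cZ$ is smooth over $T$, and its central fibre is locally the space of admissible triples, of dimension $2n+3$.

By Lemma~\ref{lem:ext}, near $K_C(y-Z)$ the space $\cM_0$ is the relative Picard variety of the smooth curves in $|H|$, of dimension $2n+2$. The map $(Z,C,y)\mapsto K_C(y-Z)$ is a submersion: varying $Z$ gives the tangent hyperplane of $\Theta^\circ$, and varying $e_1$ gives a transverse direction. By the fibrewise flatness criterion, $\kappa$ is smooth and $\cM$ is smooth over $T$ at the image point. Now apply Proposition~\ref{prop:smooth}.
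\end{proof}

From now on $\mathbb B\subset T$ is a small ball around $0$, which we shrink finitely many times.

\begin{prop}\label{prop:family}
Each $M_0$ has an analytic neighbourhood in $\cM$ which is smooth and proper over $\mathbb B$. Its fibres $M_t$ are projective hyperk\"ahler manifolds, Zariski open in $\cM_t$. They fill an open subset of the deformation space of $(M_0,h_M)$.
\end{prop}

\begin{proof}
The vanishing of $\Hom(G_z,G_{z'})$ is an open condition, so distinct points of $M_0$ have disjoint neighbourhoods in $\cM$. The non-separated pairs form a closed set disjoint from the compact set $M_0\times M_0$. Hence $M_0$ has a Hausdorff neighbourhood, which we can shrink to a smooth proper family over $\mathbb B$. Its fibres $M_t$ are hyperk\"ahler.

We show that $M_t$ is Zariski open. Work in an open subspace of $\cM_t$ of finite type containing $M_t$, and let $V$ be a component of the Zariski closure of the complement of $M_t$. The boundary of the diagonal in $V\times V$ has dimension less than $\dim V$. So there is a dense Zariski open set $V^\circ$ whose points are separated from all other points of $V$. As $M_t\cap V$ is compact, $M_t\cap V^\circ$ is open and closed in the connected space $V^\circ$. By the choice of $V$ it is not all of $V^\circ$, so it is empty. Hence $V\cap M_t=\emptyset$. It follows that $M_t$ is a smooth proper algebraic space. Being K\"ahler, it is projective.

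Choose sections over $\mathbb B$ of the families $F_t$ and $X_t$. Let $G'$ be the integral combination of the corresponding complexes prescribed by the vector defining $h_M$. Then $\RHom(G',G_z)$ has rank zero, so its determinant is a line bundle on the family $M_t$. By \eqref{eq:add} its class on $M_0$ is $\pm2h_M$. Thus $h_M$ stays algebraic.

The universal complex $\cG$ lives on a $\mathbb G_m$-gerbe over the family $M_t$. This gerbe is torsion, because $\RHom(G_{z_0},\cG)$ has nonzero rank for any section $z_0$ of the same family. We reduce it to a $\mu_N$-gerbe. Such gerbes do not change rational Chow groups or rational cohomology, so $\ch(\cG)$ is defined on $M_t\times P_t$. The class $\ch_2(\cG)$ gives a flat family of morphisms of Hodge structures
\[
\mu_t\colon H^6(P_t,\Q)\to H^2(M_t,\Q).
\]
The map $\mu_0$ is nonzero on $H^{4,2}(P_0)$: there it is the composite of the isomorphisms $H^{4,2}(P_0)\to H^{2,0}(S)\to H^{2,0}(M_0)$ induced by the universal objects. For very general $t$, the Hodge structure $(H-\delta)^2\cdot H^2(P_t,\Q)_{\rm prim}$ is irreducible. So $\mu_t$ is injective on this subspace, for very general $t$ and hence for all $t$. The period of $M_t$ therefore determines that of $P_t$. The map from $\mathbb B$ to the deformation space of $(M_0,h_M)$ is an injective holomorphic map of $20$-dimensional manifolds, so it is open.
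\end{proof}

For $z\in\cM_t$ put
\[
\xi(z):=\ch(G_z)\in\CH^*(P_t)_\Q .
\]

\begin{prop}\label{prop:MZ}
Two points $z,z'\in M_t$ are rationally equivalent if and only if $\xi(z)=\xi(z')$.
\end{prop}

\begin{proof}
Since $\xi$ is induced by a correspondence, only the ``if'' part needs proof. Let $R$ be the complex $\RHom(G_z,G_{z'})$ on the relative square of the family. We claim that, off the diagonal, $R$ has cohomology only in degrees $1$ and $3$, locally free of rank $2r-2$, and that multiplication by $\bar\sigma$ identifies the two bundles. Here $\bar\sigma$ is extended to a generator of $H^2(P_t,\cO)$. Near a point of $M_0\times M_0$ off the diagonal, the claim follows from Lemma~\ref{lem:ext}.

Near a diagonal point $(z,z)$ of the central fibre, represent $R$ by free modules of ranks $1,2r,2,2r,1$ with differentials $d^0,\dots,d^3$. Along the relative diagonal the $\Ext$ groups have exactly these dimensions, by smoothness of $M_t$, Serre duality and constancy of the Euler characteristic. So all $d^j$ vanish there. The derivative of $d^j$ at $(z,z)$ in a normal direction $a\in\Ext^1(G_z,G_z)$ is, up to sign, multiplication by $a$. By Lemma~\ref{lem:ext} this is nonzero for every $j$ and every $a\neq0$. Hence, locally, each $d^j$ vanishes only on the relative diagonal. Since $d^2d^1=0$ and the middle term has rank $2$, all four differentials have rank one off the diagonal. This gives the stated cohomology.

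The locus where $\bar\sigma$ is not an isomorphism is a divisor in the complement of the diagonal. Its closure is a divisor which meets the central fibre only inside the diagonal. That diagonal has codimension $2r\geq4$, so the divisor misses the central fibre. The claim follows after shrinking $\mathbb B$.

Put $W=-\frac12\ch(R)$ on $M_t\times M_t$, and define $c_j(W)$ by the usual polynomials. Off the diagonal $\Delta$, the class $W$ is the Chern character of a twisted bundle of rank $2r-2$. Hence $c_{2r-1}(W)=0$ and $c_{2r}(W)=c\,[\Delta]$ in the rational Chow ring, for some $c\in\Q$. The number $c$ can be read in cohomology, so it does not depend on $t$. Because $c_{2r-1}(W)=0$, it is also unchanged by tensoring with line bundles. For $t=0$, by \eqref{eq:add}, the class $W$ is up to such a twist that of $-\RHom_S(E,E')$. Markman's formula $c_{2r}(-\RHom_S(E,E'))=[\Delta]$ gives $c=1$; see \cite[Theorem 1]{Ma02} and \cite{MZ20}.

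Restricting to $\{z\}\times M_t$, we get $[z]=c_{2r}(W|_{\{z\}\times M_t})$. By Grothendieck--Riemann--Roch, the right hand side depends only on $\ch(G_z)$. Finally, $\CH_0(M_t)$ is torsion free by Roitman's theorem.
\end{proof}

We now deform the moves. On the fibre over $t$, a \emph{move} from $x$ to $x'$ is a pair of points $(y,x)$ and $(y',x')$ of $\cZ\cap(F_t\times X_t)$ with the same image under $\kappa$. It satisfies
\begin{equation}\label{eq:move}
\xi(x)-\xi(y)=\xi(\kappa(y,x))=\xi(x')-\xi(y').
\end{equation}
By Lemma~\ref{lem:hecke}, near any chain from Section~\ref{ss:moves}, the space of chains of $m$ moves is smooth of relative dimension $4m$ over the starting point.

\begin{lem}\label{lem:fix}
Let $L_t=\{x\in X_t\mid G_x^\vee\cong G_x[1]\}$. Near a good divisor with $Z=Z^*$, the sets $L_t$ form a smooth family of relative dimension $n$. For $t\in\mathbb B$, the map $\xi$ is constant on $L_t$.
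\end{lem}

\begin{proof}
The fixed locus of an involution over $T$ on a smooth $T$-space is smooth over $T$. Applied to $G\mapsto G^\vee[-1]$, this gives the first claim, by \eqref{eq:selfdual} and Corollary~\ref{cor:chains}(2). Applied to $G\mapsto G^\vee[-2]$, it gives $G_y^\vee\cong G_y[2]$ for all $y\in F_t$. So the components of $\xi(y)$ of odd codimension vanish. By \eqref{eq:move}, the odd part of $\xi(x)$ is invariant under moves.

By Corollary~\ref{cor:chains}(1), the endpoint map on chains with a fixed starting point is somewhere a submersion for $t=0$. This remains true for small $t$. Hence the odd part of $\xi$ is constant on a Euclidean open subset of $X_t$. Its fibres are countable unions of closed subvarieties, so it is constant on $X_t$. On $L_t$ the even part of $\xi$ vanishes, because $G_x^\vee\cong G_x[1]$.
\end{proof}

\section{Coisotropic subvarieties with constant cycle leaves}

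Fix a very general $t\in\mathbb B$ and drop it from the notation. By Proposition~\ref{prop:family}, each of $F$, $X$ and $Y$ is very general in its moduli space. By Lemma~\ref{lem:spec}, it suffices to prove the lower bounds on $\dim S_i$ for these manifolds. The images under $\mu_t$ of one fixed generator of $H^{4,2}(P_t)$ are symplectic forms $\sigma_F$, $\sigma_X$ and $\sigma_Y$.

\subsection{Lagrangian relations}

Let $M$ be $X$ or $Y$, of dimension $2r$. Write $p$ and $\pi_1,\dots,\pi_\ell$ for the projections of $M\times F^\ell$.

\begin{definition}
A \emph{relation of length $\ell$} is an irreducible closed subvariety $I\subset M\times F^\ell$ of dimension $r+2\ell$ on which $\xi(x)+\sum_j\varepsilon_j\xi(y_j)$ is constant, for some signs $\varepsilon_j$. Its \emph{index} is $k(I)=\dim p(I)-r$.
\end{definition}

By Mumford's theorem, a relation is Lagrangian for the symplectic form $p^*\sigma_M+\sum_j\varepsilon_j\pi_j^*\sigma_F$. We will use the following consequence. At a smooth point of $I$, a tangent vector to one factor lies in $TI$ if and only if it is orthogonal to the projection of $TI$ to that factor. In particular:
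\begin{equation}\label{eq:nocurve}
\begin{gathered}
\text{where $\pi_j|_I$ is a submersion, $I$ contains no curve}\\
\text{along which only $y_j$ varies.}
\end{gathered}
\end{equation}

\begin{prop}\label{prop:index}
Let $I$ be a relation of length $\ell$ and index $k$.
\begin{enumerate}
\item We have $p(I)\subset S_{r-k}M$. In particular $\dim S_{r-k}M\geq r+k$.
\item For every $k'$ with $\ell\leq k'\leq k$, there is a relation of length $\ell$ and index $k'$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) At a general point, $TI\cap TM=(p_*TI)^\perp$ has dimension $r-k$. So all nonempty fibres of $I\to F^\ell$ have dimension at least $r-k$. They embed in $M$, and each lies in one orbit by Proposition~\ref{prop:MZ}.

(2) The same equality shows that $p(I)$ is coisotropic, so $\sigma_M$ has generic rank $2k$ on it. On a proper subvariety of $F$, the form $\sigma_F$ has rank at most $2$. Since $p^*\sigma_M=-\sum\varepsilon_j\pi_j^*\sigma_F$ on $I$, we conclude:
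\begin{equation}\label{eq:nodom}
\text{if no $\pi_j|_I$ is dominant, then $k\leq\ell$.}
\end{equation}

Suppose that $\pi_j|_I$ is dominant. Let $I^\circ$ be a smooth dense open subset on which $\pi_j$ is a submersion and $p$ has constant rank. By Theorem~\ref{thm:BMP}, some uniruled prime divisor $D$ meets the open set $\pi_j(I^\circ)$. Let $J$ be a component of $I^\circ\cap\pi_j^{-1}(D)$. It is a divisor in $I^\circ$ and it dominates $D$.

Choose a two-dimensional family of rational curves covering $D$. Starting from a general point of $J$, let $y_j$ vary along a curve of this family and keep the other coordinates fixed. This sweeps out an irreducible closed subvariety $I'\supset J$ of dimension at most $\dim J+1$. By \eqref{eq:nocurve} we have $I'\neq\overline J$, so $\dim I'=r+2\ell$. As $\xi$ is constant on rational curves, $I'$ is a relation.

Since $p(I')=p(\overline J)$, the index of $I'$ is $k$ or $k-1$. The projection $\pi_j$ is no longer dominant, and the images of the other projections have not grown. After at most $\ell$ such steps, no $\pi_j$ is dominant, and the index is at most $\ell$ by \eqref{eq:nodom}. Every intermediate value occurs on the way.
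\end{proof}

\begin{prop}\label{prop:exist}
Let $0\leq m\leq n$.
\begin{enumerate}
\item $X$ has a relation of length $2m$ and index at least $\min(3m,n)$.
\item $Y$ has a relation of length $2m+1$ and index at least $\min(3m+2,n+1)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Consider the space of chains $x_0,\dots,x_m$ with $x_0\in L_t$, where the $j$-th move uses $y_j,y_j'\in F_t$. By Lemmas~\ref{lem:hecke} and \ref{lem:fix}, it is smooth over $T$ of relative dimension $n+4m$ near the chains of Corollary~\ref{cor:chains}(2). Map it to $X_t\times F_t^{2m}$ by recording $x_m$ and all the $y_j,y'_j$.

On those chains the map is injective. Indeed, $Z_j$ and $y'_j$ lie on a unique curve of $|H|$, and on this curve $Z_{j-1}$ is the unique member of $|Z_j-y_j'+y_j|$. Hence there is a chain over $t=0$ at which the map is an immersion and the endpoint map has rank at least $n+\min(3m,n)$. Both conditions hold at nearby chains over every small $t$.

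Let $I$ be the closure of the image of the algebraic component through such a chain. It has dimension $n+4m$. By \eqref{eq:move}, on this component
\[
\xi(x_m)+\sum_j\bigl(\xi(y_j)-\xi(y'_j)\bigr)=\xi(x_0),
\]
which is constant by Lemma~\ref{lem:fix}. Constancy extends to the closure, so $I$ is the required relation.

(2) Add to the chain a point $y$ with $(y,x_m)\in\cZ$, and record $y$ and $\kappa(y,x_m)\in Y_t$ instead of $x_m$. The relative dimension becomes $n+4m+3=(n+1)+2(2m+1)$. For $t=0$ the map is still injective, because $K_C(y-Z_m)$ and $y$ determine $Z_m$. We conclude as before, using Corollary~\ref{cor:chains}(3).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and \ref{thm:B}]
By Proposition~\ref{prop:index}(1), we need a relation of index $k=r-i$.

For $X$ we have $k=0$ or $2\leq k\leq n$. Take $m=\lfloor k/2\rfloor$. Then $2m\leq k\leq\min(3m,n)$.

For $Y$ we have $1\leq k\leq n+1$. Take $m=\lfloor (k-1)/2\rfloor$. Then $2m+1\leq k\leq\min(3m+2,n+1)$.

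In both cases Propositions~\ref{prop:exist} and \ref{prop:index}(2) provide the relation.
\end{proof}

\subsection{The remaining value of $i$}

A single constant cycle surface need not meet a prescribed open subset of $F$. We replace general position by the following positivity statement.

\begin{lem}\label{lem:pos}
Let $\Lambda\subset F$ be a Lagrangian surface. Then $\Lambda\cdot\Sigma>0$ for every surface $\Sigma\subset F$.
\end{lem}

\begin{proof}
Let $h$ be the polarization, and let $\tau\in\mathrm{Sym}^2(h^\perp)$ be dual to $q$ on the $22$-dimensional space $h^\perp$. We have $H^4(F,\Q)=\mathrm{Sym}^2H^2(F,\Q)$. Since $F$ is very general, the Hodge classes in this space are spanned by $h^2$ and $\tau$. For $\alpha\in h^\perp$, the Fujiki relation gives
\[
h^2\alpha^2=q(h)q(\alpha),\quad \tau\alpha^2=24q(\alpha),\quad h^4=3q(h)^2,\quad \tau h^2=22q(h).
\]
The conditions $\int_\Lambda\sigma_F\bar\sigma_F=0$ and $\int_\Lambda h^2>0$ then force $[\Lambda]=c\,(24h^2-q(h)\tau)$ with $c>0$.

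There is a constant $b$ such that $\int_\Sigma\alpha^2=b\,q(\alpha)$ on $h^\perp$, and then $\int_\Sigma\tau=22b$. Let $\omega_I,\omega_J,\omega_K$ be the K\"ahler forms of the hyperk\"ahler metric with $[\omega_I]=h$. Then $[\omega_J]\in h^\perp$ and $q(\omega_J)=q(h)$. Wirtinger's inequality gives
\[
b\,q(h)=\int_\Sigma\omega_J^2\leq\int_\Sigma\omega_I^2=\int_\Sigma h^2 .
\]
Hence $\Lambda\cdot\Sigma\geq 2c\int_\Sigma h^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By assumption $F$ contains a constant cycle surface $\Lambda$. It is Lagrangian by Mumford's theorem. Let $a$ and $h$ be very ample classes on $M$ and $F$.

First let $M=Y$. Propositions~\ref{prop:exist} and \ref{prop:index} give a relation $I\subset Y\times F$ of index $2$. Then $p|_I$ is generically finite, and $\pi_1|_I$ is dominant by \eqref{eq:nodom}. So $\pi_{1*}(p^*a^r\cdot I)$ is the class of a nonzero effective $2$-cycle. By Lemma~\ref{lem:pos} we have $I\cdot p^*a^r\cdot\pi_1^*[\Lambda]>0$. Therefore $p(I\cap\pi_1^{-1}\Lambda)$ has dimension at least $r$. The map $\xi$ is constant on this set, so $\dim S_rY\geq r$ by Proposition~\ref{prop:MZ}.

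Now let $M=X$ with $n\geq3$. There is a relation $I\subset X\times F^2$ of index $3$. By \eqref{eq:nodom} we may assume that $\pi_2|_I$ is dominant. The general fibre of $p|_I$ is a curve, and by \eqref{eq:nocurve} the map $\pi_1$ is not constant on its components. So a general divisor in $|\pi_1^*h|$ on $I$ is generically finite over $X$, and its image under $\pi_2$ has dimension at least $3$. It follows that $\pi_{2*}(p^*a^{n+1}\cdot\pi_1^*h\cdot I)$ is the class of a nonzero effective $2$-cycle.

Let $D\subset F$ be a uniruled prime divisor. Its class is a positive multiple of $h$, so Lemma~\ref{lem:pos} gives
\[
I\cdot p^*a^{n+1}\cdot\pi_1^*[D]\cdot\pi_2^*[\Lambda]>0 .
\]
Hence $p(I\cap(X\times D\times\Lambda))$ has a component $V$ of dimension at least $n+1$. For $x\in V$, the class $\xi(x)$ equals $\pm\xi(y)$ plus a fixed constant, for some $y\in D$. The divisor $D$ is covered by a proper two-dimensional family of connected curves with rational components, and $\xi$ is constant on each of these curves. By Proposition~\ref{prop:MZ}, the variety $V$ is therefore covered by a family, of dimension at most two, of closed subsets each lying in one orbit. Thus $V\subset S_{n-1}X$.

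These are the two cases left open by Theorems~\ref{thm:A} and \ref{thm:B}. Lemma~\ref{lem:spec} extends them to all members of the moduli spaces.
\end{proof}

\begin{thebibliography}{CMP19}
\bibitem[Ad16]{Ad16} N. Addington, \emph{New derived symmetries of some hyperk\"ahler varieties}, Algebr. Geom. 3 (2016).
\bibitem[Ap14]{Ap14} A. Apostolov, \emph{Moduli spaces of polarized irreducible symplectic manifolds are not necessarily connected}, Ann. Inst. Fourier 64 (2014).
\bibitem[BM14]{BM14} A. Bayer, E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).
\bibitem[Be83]{Be83} A. Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, Progr. Math. 39 (1983).
\bibitem[BMP25]{BMP25} P. Beri, G. Mongardi, G. Pacienza, \emph{On the Zariski density of rational curves on IHS manifolds}, preprint (2025).
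\bibitem[CMP19]{CMP19} F. Charles, G. Mongardi, G. Pacienza, \emph{Families of rational curves on holomorphic symplectic varieties and applications to zero-cycles}, Compos. Math. 160 (2024).
\bibitem[CLZZ]{CLZZ} Z. Chen, Z. Li, R. Zhang, X. Zhang, \emph{Filtrations on the derived category of twisted K3 surfaces}, preprint (2024).
\bibitem[FMOS]{FMOS} L. Flapan, E. Macr\`i, K. O'Grady, G. Sacc\`a, \emph{The geometry of antisymplectic involutions}, I, Math. Z. 300 (2022); II, preprint (2023).
\bibitem[HT10]{HT10} D. Huybrechts, R. Thomas, \emph{Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer classes}, Math. Ann. 346 (2010).
\bibitem[IKKR]{IKKR} A. Iliev, G. Kapustka, M. Kapustka, K. Ranestad, \emph{EPW cubes}, J. Reine Angew. Math. 748 (2019).
\bibitem[LYZ]{LYZ} Z. Li, X. Yu, R. Zhang, \emph{Bloch's conjecture for (anti-)autoequivalences on K3 surfaces}, arXiv:2305.10078.
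\bibitem[Li06]{Li06} M. Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006).
\bibitem[Lin20]{Lin20} H.-Y. Lin, \emph{Lagrangian constant cycle subvarieties in Lagrangian fibrations}, Int. Math. Res. Not. (2020).
\bibitem[MZ20]{MZ20} A. Marian, X. Zhao, \emph{On the group of zero-cycles of holomorphic symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).
\bibitem[Ma02]{Ma02} E. Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. 544 (2002).
\bibitem[MM]{MM} E. Markman, S. Mehrotra, \emph{Integral transforms and deformations of K3 surfaces}, preprint (2015).
\bibitem[Mu84]{Mu84} D. Mumford, \emph{Tata lectures on theta II}, Progr. Math. 43 (1984).
\bibitem[OG26]{OG26} K. O'Grady, \emph{HK manifolds of Type $K3^{[a^2+1]}$ as moduli spaces of projective bundles on HK manifolds of Type $K3^{[2]}$}, arXiv:2606.03775.
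\bibitem[SY20]{SY20} J. Shen, Q. Yin, \emph{K3 categories, one-cycles on cubic fourfolds, and the Beauville--Voisin filtration}, J. Inst. Math. Jussieu 19 (2020).
\bibitem[SYZ20]{SYZ20} J. Shen, Q. Yin, X. Zhao, \emph{Derived categories of K3 surfaces, O'Grady's filtration, and zero-cycles on holomorphic symplectic varieties}, Compos. Math. 156 (2020).
\bibitem[Vo03]{Vo03} C. Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press (2003).
\bibitem[Vo16]{Vo16} C. Voisin, \emph{Remarks and questions on coisotropic subvarieties and 0-cycles of hyper-K\"ahler varieties}, Progr. Math. 315 (2016).
\bibitem[Zh]{Zh} R. Zhang, \emph{One-cycles on Gushel--Mukai fourfolds and the Beauville--Voisin filtration}, Sci. China Math. 67 (2024).
\end{thebibliography}

\end{document}
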